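\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Openness for symplectic critical surfaces]
{An elementary proof of openness for stable symplectic critical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Li and Sun proved that a strictly stable critical surface of
$L_\beta=\int_\Sigma\cos^{-\beta}\alpha\,d\mu$ in a K\"ahler surface
persists, and stays strictly stable, when $\beta\geq0$ is changed
slightly. We give an elementary proof. We first observe that, for
small normal graphs, the integrand is strictly convex in the gradient.
We then obtain the new surface as a limit of finite-dimensional
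minimizers, using one energy estimate. The proof needs no explicit
second variation formula, no Fredholm or Schauder theory, and no
implicit function theorem in Banach spaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega,J)$ be a K\"ahler surface with metric
$\langle U,V\rangle=\omega(U,JV)$, and let $F:\Sigma\to M$ be a smooth
immersion of a closed oriented surface, with area form $d\mu$. Its
K\"ahler angle $\alpha$ (\cite{CW}) is given by
$F^*\omega=\cos\alpha\,d\mu$, and $F$ is called symplectic when
$\cos\alpha>0$. On symplectic immersions, Han, Li and Sun
(\cite{HLS1}) introduced the functionals
$$L_\beta=\int_\Sigma\frac{1}{\cos^\beta\alpha}\,d\mu,$$
whose critical points are the {\em $\beta$-symplectic critical
surfaces}. Thus $L_0$ is the area, and $L_1$ is the functional of Han
and Li (\cite{HL}). A critical surface is {\em strictly stable} if
there is $\lambda>0$ such that
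\begin{equation}\label{stable}
\frac{d^2}{dt^2}\Big|_{t=0}L_\beta(\phi_t)\geq\lambda\int_\Sigma|Y|^2d\mu
\end{equation}
for every variation $\phi_t$, where $Y$ is the normal part of the
initial velocity. This is the condition used in \cite{HLS1}, namely
that the first eigenvalue of the Jacobi operator is positive.

The aim of \cite{HLS1} is to reach a holomorphic curve from a minimal
surface by letting $\beta$ run from $0$ to $\infty$. Its main result
(Theorems 1.4 and 5.1 there) is the first step. Write $S$ for the set
of $\beta\geq0$ for which $M$ contains a strictly stable
$\beta$-symplectic critical surface.

\begin{theorem}[\cite{HLS1}]\label{main}
Let $\beta_0\geq0$ and let $F$ be a strictly stable
$\beta_0$-symplectic critical surface. For all $\beta\geq0$ near
$\beta_0$ there are strictly stable $\beta$-symplectic critical
surfaces, which tend smoothly to $F$ as $\beta\to\beta_0$. In
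particular, $S$ is an open subset of $[0,\infty)$.
\end{theorem}

The proof in \cite{HLS1} computes the Euler-Lagrange equation, its
principal symbol and the second variation. It then invokes a theorem of
White (\cite{Wh1}), by which the equation is a differentiable map of
H\"older spaces whose linearization is Fredholm of index $0$, and whose
solutions are regular. The implicit function theorem gives the new
surface, and continuity of eigenvalues gives its stability. Later work
treats compactness (\cite{HLS2}) and the gradient flow (\cite{HLS3},
\cite{Wa}). We know of no other proof of Theorem \ref{main}.

Our proof rests on two observations. The first is that, because
$\omega$ is self-dual, the integrand of $L_\beta$ on small normal graphs
is strictly convex in the gradient. Ellipticity would give this only in
directions of rank one. It follows at once that $L_\beta$ is convex near
a strictly stable critical surface, which settles the stability of any
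nearby critical surface. The second concerns existence. Let
$\Lambda=1+\nabla^*\nabla$ on the normal bundle, and minimize $L_\beta$
over a small ball in the span of finitely many eigensections of
$\Lambda$. At a minimizer $u$, each of the directions $-\Lambda^ku$
points into the ball. The resulting inequalities bound every Sobolev
norm of $u$ by a multiple of $|\beta-\beta_0|$. So $u$ is an interior
minimizer, and it has a smooth limit as the dimension grows. From
elliptic theory we use only basic facts about the Laplacian $\Lambda$,
stated in Theorem \ref{laplace}.

Galerkin approximation by eigenfunctions, tested against powers of the
operator, is a classical device (cf.\ Lions \cite{Li} and, for small
solutions in Sobolev spaces of high order, Kato \cite{Ka}). The idea of
showing that a minimizer on a convex set is a free critical point is
also well known (cf.\ \cite{Mo}). Our convexity inequality is of
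Wirtinger type, and is related to the term $|\bar\partial X|^2$ in the
second variation formulas of \cite{MW} and \cite{HLS1}. Much stronger
local minimizing properties of strictly stable surfaces, for a fixed
elliptic functional, are proved in \cite{Wh2} and \cite{IM} by
geometric measure theory. We do not use the results of these papers.

The paper is arranged as follows: in Section 2, we reduce the problem to
normal graphs; in Section 3, we prove convexity; in Section 4, we prove
the energy estimate; in Section 5, we prove Theorem \ref{main}.

\section{The Euler-Lagrange Equation and Normal Graphs}

We work with critical points directly, so the following formula is not
needed later. We include it to identify our surfaces with the solutions
of the equation in \cite{HLS1}.

\begin{proposition}[\cite{HLS1}]
For $\beta\neq-1$, a symplectic immersion with mean curvature vector
$\mathbf H$ is critical for $L_\beta$ if and only if
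$$\cos^3\alpha\,\mathbf H=\beta(J(J\nabla\cos\alpha)^\top)^\bot.$$
\end{proposition}

\textbf{Proof:} Put $c=\cos\alpha$. Under a normal variation $X$, the
forms $d\mu$ and $F^*\omega$ have derivatives
$-\langle\mathbf H,X\rangle d\mu$ and $d\theta$, where
$\theta=\omega(X,dF(\cdot))$. In an oriented orthonormal frame,
$(J\nabla c)^\top=c\,(e_1(c)e_2-e_2(c)e_1)$, so
$dc\wedge\theta=-c^{-1}\langle X,J(J\nabla c)^\top\rangle d\mu$. By
Stokes' theorem, the derivative of
$L_\beta=\int(d\mu)^{\beta+1}/(F^*\omega)^\beta$ is
\begin{multline*}
-(\beta+1)\int_\Sigma c^{-\beta}\langle\mathbf H,X\rangle d\mu
-\beta\int_\Sigma c^{-\beta-1}d\theta\\
=-(\beta+1)\int_\Sigma c^{-\beta-3}
\langle c^3\mathbf H-\beta J(J\nabla c)^\top,X\rangle d\mu.
\end{multline*}
Tangential variations do not change $L_\beta$. \hfill Q.E.D.

\vspace{.1in}

Now fix a symplectic immersion $F$ with normal bundle $\nu$. From here
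on, $d\mu$, $\alpha$, and all metrics and connections $\nabla$ are those
induced by $F$. For a smooth section $u$ of $\nu$, put
$$F_u(x)=\exp_{F(x)}u(x),\qquad ju=(u,\nabla u).$$
Thus $ju$ is a section of $W=\nu\oplus\mathrm{Hom}(T\Sigma,\nu)$. We use
the norms
$$\|u\|_k^2=\sum_{i\leq k}\int_\Sigma|\nabla^iu|^2d\mu,\qquad
\|u\|_{C^k}=\sup_\Sigma\sum_{i\leq k}|\nabla^iu|.$$

Choose $r_0>0$ so that $\exp$ is a local diffeomorphism on the disc
bundle of radius $2r_0$ in $\nu$, and so that $F_u$ is a symplectic
immersion whenever $|ju|<2r_0$. The differential of $F_u$ at $x$ is a
smooth function of $ju(x)$. Hence the area form of $F_u$ is
$a(ju)\,d\mu$ and $F_u^*\omega=b(ju)\,d\mu$, where $a$ and $b$ are
smooth positive functions on the open disc bundle of radius $2r_0$ in
$W$. Therefore
$$E_\beta(u):=L_\beta(F_u)=\int_\Sigma f_\beta(ju)\,d\mu,\qquad
f_\beta=a^{\beta+1}b^{-\beta}.$$
If $D$ denotes differentiation along the fibres of $W$, then
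\begin{align*}
E_\beta'(u)[X]&=\int_\Sigma\langle Df_\beta(ju),jX\rangle\,d\mu,\\
E_\beta''(u)[X,X]&=\int_\Sigma\langle D^2f_\beta(ju)\,jX,jX\rangle\,d\mu.
\end{align*}

\begin{lemma}\label{graphs}
Let $\|u\|_{C^1}\leq r_0$. Then $F_u$ is a $\beta$-symplectic critical
surface if and only if $E'_\beta(u)=0$. If in addition
$E''_\beta(u)[X,X]\geq\kappa\|X\|_0^2$ for some $\kappa>0$ and all $X$,
then $F_u$ is strictly stable.
\end{lemma}

\textbf{Proof:} The condition $E'_\beta(u)=0$ is clearly necessary.
Assume that it holds. Since $\exp$ is a local diffeomorphism, any
variation $\phi_t$ of $F_u$ lifts, for small $t$, to a variation of the
map $u:\Sigma\to\nu$. Its projection $\psi_t:\Sigma\to\Sigma$ is a
diffeomorphism, because $\psi_0$ is the identity. So
$\phi_t=F_{u_t}\circ\psi_t$ for sections $u_t$ with $u_0=u$, and
$L_\beta(\phi_t)=E_\beta(u_t)$. At $t=0$ this function has first
derivative $0$ and second derivative $E''_\beta(u)[X,X]$, where
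$X=\partial_tu_t|_{t=0}$. The normal velocity $Y$ of $\phi_t$ is the
normal part of $d\exp_u(X)$, so $|Y|\leq C|X|$. This gives
(\ref{stable}) for $F_u$. \hfill Q.E.D.

\section{Convexity of the Functional}

We write elements of $W$ as $\xi=(z,p)$, with $z\in\nu$ and
$p\in\mathrm{Hom}(T\Sigma,\nu)$. The next lemma is the only geometric
computation in the proof.

\begin{lemma}\label{convex}
If $\beta\geq0$ and $\xi=(0,p)$, then
$\langle D^2f_\beta(0)\xi,\xi\rangle\geq|p|^2$.
\end{lemma}

\textbf{Proof:} Let $e_1,e_2$ be an oriented orthonormal basis of
$T_x\Sigma$, and put $p_i=p(e_i)\in\nu_x$. If $ju(x)=t\xi$, then
$dF_u(e_i)=e_i+tp_i$. Hence
$$a(t\xi)^2=1+t^2|p|^2+O(t^4),\qquad
b(t\xi)=\cos\alpha+t\ell+t^2\omega(p_1,p_2),$$
where $\ell=\omega(p_1,e_2)+\omega(e_1,p_2)$. Since $\omega$ is
self-dual, an orthonormal basis $e_3,e_4$ of $\nu_x$ satisfies
$|\omega(e_3,e_4)|=\omega(e_1,e_2)=\cos\alpha$. So
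$$2\omega(p_1,p_2)\leq2|p_1||p_2|\cos\alpha\leq|p|^2\cos\alpha.$$
For $h(t)=\log f_\beta(t\xi)$ we obtain
$$h''(0)=(\beta+1)|p|^2-\frac{2\beta\,\omega(p_1,p_2)}{\cos\alpha}
+\frac{\beta\ell^2}{\cos^2\alpha}\geq|p|^2.$$
Finally, $(e^h)''\geq e^hh''$ and $e^{h(0)}=\cos^{-\beta}\alpha\geq1$.
\hfill Q.E.D.

\vspace{.1in}

For the rest of the paper, $F$ is a strictly stable
$\beta_0$-symplectic critical surface with $\beta_0\geq0$, and
$\delta=|\beta-\beta_0|$.

\begin{corollary}\label{coercive}
There are $r\in(0,r_0]$ and $\kappa,K>0$ such that, whenever
$\delta\leq r$ and $\|u\|_{C^1}\leq r$,
\begin{align}
\langle D^2f_\beta(ju)\xi,\xi\rangle&\geq\tfrac14|\xi|^2-K|z|^2
&&\text{for all }\xi=(z,p)\in W,\label{pointwise}\\
E''_\beta(u)[X,X]&\geq\kappa\|X\|_1^2
&&\text{for all sections $X$ of }\nu.\label{integral}
\end{align}
\end{corollary}

\textbf{Proof:} By Lemma \ref{convex} and Young's inequality for the
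mixed terms, there is $K>0$ with
$$\langle D^2f_{\beta_0}(0)\xi,\xi\rangle\geq\tfrac12|\xi|^2-K|z|^2.$$
Put $Q=E''_{\beta_0}(0)[X,X]$. Integration gives
$Q\geq\frac12\|X\|_1^2-K\|X\|_0^2$, and (\ref{stable}) for
$\phi_t=F_{tX}$ gives $Q\geq\lambda\|X\|_0^2$. Hence
$$Q\geq2\kappa\|X\|_1^2,\qquad
\kappa:=\frac{\lambda}{4(\lambda+K)}\leq\frac14.$$
By uniform continuity, we can choose $r$ so that
$D^2f_\beta(ju)-D^2f_{\beta_0}(0)$ has operator norm at most $\kappa$
at every point. Both inequalities follow. \hfill Q.E.D.

\section{The Energy Estimate}

Let $\Lambda=1+\nabla^*\nabla$, acting on sections of $\nu$. We will use
the Sobolev inequalities on a closed surface (\cite[Chapter 2]{Au}):
\begin{equation}\label{sobolev}
\|X\|_{L^q}\leq C_q\|X\|_1\quad(1\leq q<\infty),\qquad
\|X\|_{C^k}\leq C_k\|X\|_{k+2}.
\end{equation}

\begin{lemma}\label{energy}
Let $\delta\leq r$, and let $u$ be a smooth section of $\nu$ with
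$\|u\|_{C^2}\leq r$ and
\begin{equation}\label{sign}
E'_\beta(u)[\Lambda^ku]\leq0\qquad\text{for }k=0,1,2,\dots.
\end{equation}
Then $\|u\|_{k+1}\leq C_k\delta$ for all $k\geq0$, with $C_k$
independent of $u$ and $\beta$.
\end{lemma}

\textbf{Proof:} We use induction on $k$. Constants $C$ may depend on
$k$, but not on $u$ or $\beta$. For $k=0$, we integrate
(\ref{integral}) along the segment from $0$ to $u$, and use
(\ref{sign}) and $E'_{\beta_0}(0)=0$:
$$\kappa\|u\|_1^2\leq E'_\beta(u)[u]-E'_\beta(0)[u]
\leq E'_{\beta_0}(0)[u]-E'_\beta(0)[u]\leq C\delta\|u\|_1.$$

Now let $k\geq1$ and assume $\|u\|_k\leq C\delta$. Put
$$U=ju,\qquad A=D^2f_\beta(U),\qquad G=Df_\beta(U)-Df_{\beta_0}(0).$$
Then $|U|\leq r$, $|\nabla U|\leq r$ and $\|U\|_{k-1}\leq C\delta$. We
claim that
\begin{equation}\label{chain}
\|\nabla^mG-A\nabla^mU\|_0\leq C\delta\qquad\text{for }0\leq m\leq k.
\end{equation}
Indeed, the chain rule gives
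$$|\nabla^mG-A\nabla^mU|\leq C(\delta+|U|)
+C\sum|\nabla^{i_1}U|\cdots|\nabla^{i_s}U|,$$
where the sum is over $s\geq1$ and $1\leq i_1,\dots,i_s\leq m-1$ with
$i_1+\dots+i_s\leq m$. Here $C(\delta+|U|)$ bounds the term in which no
derivative falls on $U$. That term is a smooth function of $(\beta,U)$
which vanishes at $(\beta_0,0)$. Consider one of the products. If it has
a factor of order $k-1$, then it has at most one other factor, namely
$|\nabla U|\leq r$, so its $L^2$ norm is at most $C\delta$. Otherwise
every factor has $\|\nabla^iU\|_1\leq C\delta$. Then H\"older's
inequality and (\ref{sobolev}) with $q=2s$ bound its $L^2$ norm by
$C\delta^s\leq C\delta$. This proves (\ref{chain}). In particular,
$\|G\|_{k-1}\leq C\delta$.

Since $E'_{\beta_0}(0)=0$, the hypothesis (\ref{sign}) says that
$\int_\Sigma\langle G,j\Lambda^ku\rangle d\mu\leq0$. Covariant
derivatives commute up to terms of lower order, so the terms of order
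$2k+1$ cancel in
$$T=(\nabla^k)^*\nabla^kj-j\Lambda^k.$$
Thus $T$ is a fixed linear differential operator of order at most $2k$.
Moving up to $k-1$ of its derivatives onto $G$, we find
$$\int_\Sigma\langle\nabla^kG,\nabla^kU\rangle d\mu
\leq\int_\Sigma\langle G,Tu\rangle d\mu
\leq C\|G\|_{k-1}\|u\|_{k+1}\leq C\delta\|u\|_{k+1}.$$
Now apply (\ref{pointwise}) to each component of
$\nabla^kU=(\nabla^ku,\nabla^k\nabla u)$ in an orthonormal frame of
$T\Sigma$, and use (\ref{chain}) with $m=k$:
$$\tfrac14\|\nabla^{k+1}u\|_0^2-K\|\nabla^ku\|_0^2
\leq\int_\Sigma\langle A\nabla^kU,\nabla^kU\rangle d\mu
\leq C\delta\|u\|_{k+1}.$$
Hence $\|u\|_{k+1}^2\leq C\delta^2+C\delta\|u\|_{k+1}$, and so
$\|u\|_{k+1}\leq C\delta$. \hfill Q.E.D.

\section{Minimization and Openness}

We prove Theorem \ref{main} in the following more precise form, with $r$
as in Corollary \ref{coercive}.

\begin{theorem}\label{precise}
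There is $\varepsilon>0$ such that, for $|\beta-\beta_0|<\varepsilon$,
exactly one smooth section $u$ with $\|u\|_{C^1}\leq r$ makes $F_u$ a
$\beta$-symplectic critical surface. This surface is strictly stable,
and $\|u\|_{C^k}\leq C_k|\beta-\beta_0|$ for every $k$.
\end{theorem}

We first state the textbook facts about $\Lambda$ that we need.

\begin{theorem}[{\cite[Chapter III, \S5]{LM}}]\label{laplace}
The space $L^2(\nu)$ has an orthonormal basis of smooth sections
$X_1,X_2,\dots$ with $\Lambda X_i=\sigma_iX_i$ and $\sigma_i\geq1$.
Moreover, $\|X\|_4\leq C\|\Lambda^2X\|_0$ for all smooth $X$.
\end{theorem}

\textbf{Proof of Theorem \ref{precise}:} By Theorem \ref{laplace} and
(\ref{sobolev}), there is $\rho>0$ such that
$\|\Lambda^2v\|_0\leq\rho$ implies $\|v\|_{C^2}\leq r$. Let
$\delta\leq r$, and let $u_n$ minimize the continuous function $E_\beta$
on the compact ball
$$B_n=\{v\in\mathrm{span}(X_1,\dots,X_n):\|\Lambda^2v\|_0\leq\rho\}.$$
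Passing from $u_n$ to $u_n-t\Lambda^ku_n$ multiplies the coefficient of
$X_i$ by $1-t\sigma_i^k$. For small $t>0$ these $n$ factors lie in
$[0,1]$, so $u_n-t\Lambda^ku_n\in B_n$. By minimality, $u_n$ satisfies
(\ref{sign}). Lemma \ref{energy} now gives
\begin{equation}\label{bounds}
\|u_n\|_{k+1}\leq C_k\delta\qquad\text{for all $k$ and $n$}.
\end{equation}
In particular, there is $\varepsilon\in(0,r]$, independent of $n$, such
that $\|\Lambda^2u_n\|_0<\rho$ when $\delta<\varepsilon$. For such
$\beta$ the minimum is interior, so $E'_\beta(u_n)[X_i]=0$ for
$i\leq n$.

By (\ref{bounds}), (\ref{sobolev}) and the Arzel\`a-Ascoli theorem, a
subsequence of $u_n$ converges in $C^\infty$ to a smooth section $u$.
It satisfies $\|u\|_{C^2}\leq r$ and, with new constants,
$\|u\|_{C^k}\leq C_k\delta$. For every $i$,
$$0=E'_\beta(u)[X_i]=\int_\Sigma\langle j^*Df_\beta(ju),X_i\rangle d\mu,$$
where $j^*$ is the formal adjoint of $j$. Since the $X_i$ form a basis,
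$j^*Df_\beta(ju)=0$, that is, $E'_\beta(u)=0$. By (\ref{integral}) and
Lemma \ref{graphs}, $F_u$ is a strictly stable $\beta$-symplectic
critical surface.

Finally, suppose that $\|v\|_{C^1}\leq r$ and $E'_\beta(v)=0$.
Integrating (\ref{integral}) along the segment from $u$ to $v$ gives
$$\kappa\|v-u\|_1^2\leq E'_\beta(v)[v-u]-E'_\beta(u)[v-u]=0,$$
so $v=u$. \hfill Q.E.D.

\end{document}
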